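\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\G}{\mathcal G}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\se}{\mathsf e}
\newcommand{\sk}{\mathsf k}
\newcommand{\sd}{\mathsf d}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\Var}{Var}

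\begin{document}

\title[Anharmonic oscillators out of equilibrium]{Anharmonic oscillators out of equilibrium:\\ a kinetic hydrodynamic limit and its fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Bernardin--Stoltz chain with exchange noise and a fixed convex anharmonic potential, such as a Fermi--Pasta--Ulam--Tsingou potential. We work in the diffusive time scale, at the critical strength of the Hamiltonian dynamics, and arbitrarily far from equilibrium. Unless the potential is quadratic, local equilibrium fails, and volume and energy do not follow the expected viscous Euler system. We prove that the hydrodynamic limit is instead a nonlinear kinetic equation for the local distribution of the oscillators. This equation is globally well posed and relaxes to a Gibbs state, and the chain converges to it at rate $N^{-1/2+\varepsilon}$. We also prove that the non-equilibrium fluctuations of all one-site observables, including volume and energy, converge jointly and with all moments to an explicit Gaussian process. The proofs combine a long-range corrector with a bootstrap over all Fourier modes.
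\end{abstract}

\keywords{Bernardin--Stoltz model, anharmonic chain, hydrodynamic limit, kinetic equation, non-equilibrium fluctuations}
\subjclass[2020]{60K35; 82C22; 82C40; 60F17}
\maketitle

\section{Introduction}

Chains of oscillators with conservative noise are a testing ground for the derivation of macroscopic transport from Hamiltonian dynamics. Out of equilibrium and beyond the hyperbolic time scale, most results concern harmonic interactions, for which the equations of the first two moments close. This paper treats a genuinely anharmonic chain, and finds that anharmonicity changes the nature of the macroscopic equation.

\subsection*{The Bernardin--Stoltz model}
The model of \cite{BS} consists of real variables $\eta(x)$ that evolve by
\[
\frac{d}{dt}\eta_t(x)=V'(\eta_t(x+1))-V'(\eta_t(x-1)),
\]
while neighbouring variables are exchanged at Poisson times. The volume $\sum_x\eta(x)$ and the energy $\sum_xV(\eta(x))$ are conserved. The noise by itself conserves much more, namely the whole empirical distribution of the variables. Only the Hamiltonian dynamics can bring this distribution to its Gibbs form.

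On a ring of $N$ sites we speed up the exchanges by $N^2$ and the Hamiltonian dynamics by $\alpha N^{2-\kappa}$. The exponent $\kappa=1$ is critical: it is the value at which transport and diffusion act on the same time scale.

\subsection*{Scaling limits}
When the two parts of the dynamics have comparable strength, Bernardin and Stoltz \cite{BS} derived the Euler system
\[
\partial_tv=2\partial_u\hat\tau(v,e),\qquad \partial_te=\partial_u\hat\tau(v,e)^2
\]
up to the first shock, for potentials with bounded $V''$. Here $\hat\tau(v,e)$ is the equilibrium mean of $V'$. See \cite{OVY,EO} for other Hamiltonian systems with noise. On longer time scales, equilibrium fluctuations have been studied for the harmonic potential \cite{BGJ,BGJ2}, for the exponential potential \cite{BG,ABGS}, and for general potentials in a regime where they are close to harmonic \cite{GH}.

Our starting point is the work of Gon\c calves, Hayashi and Mangi \cite{GHM} on the harmonic chain out of equilibrium. At $\kappa=1$ they obtain the system
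\begin{equation}\label{eq:closed}
\partial_tv=\partial_u^2v+2\alpha\,\partial_u\hat\tau(v,e),\qquad
\partial_te=\partial_u^2e+\alpha\,\partial_u\hat\tau(v,e)^2,
\end{equation}
with $\hat\tau=v$ in their case. The volume converges in probability and the energy in mean. They also prove tightness of the volume fluctuations. They leave open the convergence of the energy in probability, the law of the limiting fluctuations, and the decay of higher correlations. Their method uses the closed equations that a linear dynamics gives for correlation functions.

\subsection*{Our results}
We consider the same dynamics at $\kappa=1$, with a fixed uniformly convex potential of polynomial growth. Local equilibrium would predict \eqref{eq:closed}. We show that this prediction is false for every such potential except the quadratic ones.

The correct macroscopic variable is the law $\rho_t(u,dr)$ of an oscillator at position $u$. It solves
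\begin{equation}\label{eq:kin}
\partial_t\rho=\partial_u^2\rho-2\alpha(\partial_u\tau)\,\partial_r\rho
+\alpha^2\partial_r\big(a\,\partial_r\rho+b\,(V'-\tau)\rho\big),
\end{equation}
where
\begin{equation}\label{eq:coef}
\tau=\int V'\,d\rho,\qquad a=\int(V'-\tau)^2\,d\rho,\qquad b=\int V''\,d\rho .
\end{equation}
The last term of \eqref{eq:kin} is a collision operator. It conserves volume and energy and vanishes on Gibbs distributions. It comes from the Hamiltonian dynamics at second order. Heuristically, an oscillator feels a force of size $N$ that changes after a time $N^{-2}$, so its value diffuses on the same time scale as its position.

We prove four results.
\begin{itemize}
\item Equation \eqref{eq:kin} has a unique global regular solution, which converges to a Gibbs distribution as $t\to\infty$ (Theorem \ref{thm:pde}).
\item The chain converges to this solution for all times, at rate $N^{-1/2+\varepsilon}$ (Theorem \ref{thm:hdl}).
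\item Volume and energy do not in general solve \eqref{eq:closed}, even for local Gibbs initial data, unless $V$ is quadratic (Theorem \ref{thm:fail}).
\item The fluctuations converge, with all moments, to a generalized Ornstein--Uhlenbeck process. Its noise has a conservative part and a collision part (Theorem \ref{thm:clt}).
\end{itemize}
No smallness is assumed on the anharmonicity, on $\alpha$, on the initial profile or on the time. To our knowledge these are the first law of large numbers and central limit theorem for the anharmonic Bernardin--Stoltz chain in the diffusive scale out of equilibrium. For quadratic $V$ and product initial data, they also settle the first two questions of \cite{GHM} recalled above at $\kappa=1$, and the third after averaging against test functions.

There are three difficulties. First, the generator applied to a nonconserved observable is of order $N$. We remove this term with a corrector that couples sites at mesoscopic distances. Second, there are no closed equations for correlations. We compare the process with equilibrium through a Feynman--Kac bound. This comparison is crude, but the errors it leaves are bounded by the fluctuations themselves, with a polynomial gain. This allows a bootstrap that controls all Fourier modes at once. Third, the currents grow faster than the energy, so entropy does not control them. We follow a single oscillator and show that it stays below $C\log N$.

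\subsection*{Related works and open problems}
Fast stirring combined with a slow dynamics gives reaction--diffusion equations \cite{DFL}, in which the slow dynamics acts at first order. Second-order effects of a weak Hamiltonian coupling appear in \cite{KP,LO}. For quadratic $V$, the collision operator in \eqref{eq:kin} is the model operator of Dougherty \cite{D}. Equation \eqref{eq:kin} is different from the phonon Boltzmann equation reviewed in \cite{GLM}, which concerns weak anharmonicity. For noisy chains in the hyperbolic scale, equilibrium fluctuations were obtained in \cite{OX}, and non-equilibrium fluctuations for vanishing anharmonicity in \cite{X}. For harmonic chains out of equilibrium see \cite{JKO,KOS}.

Several tools are borrowed. The corrector is a perturbed test function in the sense of \cite{PSV}, and its form is related to G\"artner's transformation \cite{Ga}. The Feynman--Kac bound is that of \cite{KOV}. The replacement of two factors by averages on opposite sides comes from \cite{GJ,GJS}. Superexponential estimates were used for non-equilibrium fluctuations by Chang and Yau \cite{CY}; see \cite{JM} for a relative entropy approach.

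We do not treat $\kappa<1$, where shocks and then anomalous transport are expected. The limit $\alpha\to\infty$ of \eqref{eq:kin} beyond shocks is a natural first question in that direction. We also do not obtain pointwise bounds on correlation functions, and we need $V$ to be convex.

\subsection*{Organization of the paper}
Section \ref{sec:model} contains the model and the statements. Sections \ref{sec:hdl} and \ref{sec:clt} prove the hydrodynamic limit and the fluctuation theorem. They rely on a bound on individual oscillators and on a martingale decomposition, which are proved in Sections \ref{sec:max} and \ref{sec:mart}. The appendices treat the kinetic equation and its linearization.

\subsection*{Notation}
Let $\T=\R/\mathbb Z$ and $\T_N=\mathbb Z/N\mathbb Z$. We identify $x\in\T_N$ with $x/N\in\T$ and set
\[
\nabla^Nf(x)=N(f(x+1)-f(x)),\qquad \widetilde\nabla^Nf(x)=\tfrac N2(f(x+1)-f(x-1)),
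\]
and $\Delta^Nf(x)=N^2(f(x+1)+f(x-1)-2f(x))$. Let $\se_j(u)=e^{2\pi iju}$. Primes denote derivatives in the oscillator variable $r$. We write $\cP$ for the smooth functions on $\R$ whose derivatives of all orders $n\ge0$ grow at most polynomially, and $\cP(\T)$ for the analogous class on $\T\times\R$.

An event holds \emph{with overwhelming probability} (w.o.p.) if, for each $D$, it fails with probability at most $N^{-D}$ for large $N$. Such bounds are always uniform over the families of events considered, so we may intersect polynomially many of them. We write $A\lesssim B$ if $A\le(\log N)^CB$ for large $N$. Constants never depend on $N$.

\section{Model description and main results}\label{sec:model}

\subsection{The microscopic model}

\subsubsection{The dynamics}
\begin{assumption}\label{ass:V}
The potential $V$ belongs to $\cP$ and $V(0)=V'(0)=0$. For some $q\ge2$ and $c,C>0$,
\[
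c(1+|r|)^{q-2}\le V''(r)\le C(1+|r|)^{q-2},\qquad |V'''(r)|\le C(1+|r|)^{q}.
\]
\end{assumption}
This covers the harmonic potential and the FPUT potentials $r^2/2+c_3r^3/3+c_4r^4/4$ with $c_3^2<3c_4$. We write $w=V'$.

Fix $\alpha>0$. We consider the Markov process $\eta_t$ on $\R^{\T_N}$ with generator
\[
L_N=N^2S+\alpha NA,
\]
where
\[
Sf(\eta)=\sum_x\big(f(\eta^{x,x+1})-f(\eta)\big),\qquad
Af(\eta)=\sum_x\big(w(\eta(x+1))-w(\eta(x-1))\big)\frac{\partial f}{\partial\eta(x)} ,
\]
and $\eta^{x,y}$ is $\eta$ with the values at $x$ and $y$ exchanged. The energy is conserved and has compact level sets, so the process exists for all times.

\subsubsection{Invariant measures}
For $\beta>0$ and $\tau\in\R$, let $\nu_{\beta,\tau}(dr)$ be the probability measure proportional to $e^{-\beta(V(r)-\tau r)}dr$. Its products are invariant for both $S$ and $A$. The map from $(\beta,\tau)$ to the means $(v,e)$ of $r$ and $V$ is a diffeomorphism onto an open set. Since $\int w\,d\nu_{\beta,\tau}=\tau$, its inverse defines the equilibrium tension $\hat\tau(v,e)$.

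\subsection{Main results}

\subsubsection{Assumptions on the initial measure}
\begin{assumption}\label{ass:init}
At time $0$ the variables $\eta(x)$ are independent, with densities $\rho_0(x/N,\cdot)$. There is $\beta_0>0$ such that $|\partial_u^k\rho_0(u,r)|\le C_ke^{-\beta_0V(r)}$ for all $k\ge0$.
\end{assumption}
Every local Gibbs measure with smooth parameters is allowed. Assumptions \ref{ass:V} and \ref{ass:init} are in force throughout.

\subsubsection{Hydrodynamic limit}
Given probability measures $\rho_t(u,dr)$ and a function $f(t,u,r)$, we write
\[
\av f=\int f(t,u,r)\,\rho_t(u,dr),\qquad \bar f=f-\av f,\qquad \Var(f)=\av{\bar f^{\,2}} .
\]
With the coefficients \eqref{eq:coef}, set
\begin{equation}\label{eq:K}
\K_tf=\big(2\alpha\,\partial_u\tau-\alpha^2b\,\bar w\big)f'+\alpha^2a\,f''.
\end{equation}

\begin{definition}
A \emph{regular solution} of \eqref{eq:kin} is a family of probability measures $\rho_t(u,dr)$, $t\ge0$, $u\in\T$, starting from $\rho_0$, with the following properties. The function $\av{\cosh r}$ is locally bounded. For every $g\in\cP$, the function $\av g$ is smooth on $[0,\infty)\times\T$ and
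\begin{equation}\label{eq:mom}
\partial_t\av g=\partial_u^2\av g+\av{\K_tg}.
\end{equation}
\end{definition}

\begin{theorem}\label{thm:pde}
Equation \eqref{eq:kin} has a unique regular solution. Let $\nu_\infty$ be the Gibbs distribution with the same mean volume and mean energy as $\int_\T\rho_0\,du$. For every $g\in\cP$, we have $\av g(t,u)\to\int g\,d\nu_\infty$ as $t\to\infty$, uniformly in $u$.
\end{theorem}

\begin{theorem}\label{thm:hdl}
Let $T,\varepsilon>0$ and $\psi\in\cP(\T)$. With overwhelming probability,
\[
\sup_{t\le T}\bigg|\frac1N\sum_{x\in\T_N}\psi\Big(\frac xN,\eta_t(x)\Big)-\int_\T\int_\R\psi(u,r)\,\rho_t(u,dr)\,du\bigg|\le N^{-1/2+\varepsilon}.
\]
\end{theorem}

By \eqref{eq:mom}, the volume $v=\av r$ and the energy $e=\av V$ satisfy
\begin{equation}\label{eq:ve}
\partial_tv=\partial_u^2v+2\alpha\,\partial_u\tau,\qquad \partial_te=\partial_u^2e+\alpha\,\partial_u\tau^2 .
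\end{equation}
For quadratic $V$, the tension $\tau$ is a multiple of $v$ and the system is closed. No other potential in our class has this property.

\begin{theorem}\label{thm:fail}
Suppose that $V$ is not quadratic. There are smooth local Gibbs initial data, arbitrarily close to any given equilibrium, for which $(v,e)$ does not solve \eqref{eq:closed} on any interval $[0,t]$ with $t>0$.
\end{theorem}

\subsubsection{Non-equilibrium fluctuations}
For a function $f(t,u,r)$ we abbreviate $f_x=f(t,x/N,\eta_t(x))$. The fluctuation field is
\[
\Y^N_t(f)=\sqrt N\,\X_t(f),\qquad \X_t(f)=\frac1N\sum_{x\in\T_N}\bar f_x .
\]
The linearization of \eqref{eq:kin} acts on test functions as $\mathcal L_t=\partial_u^2+\K_t+\mathcal N_t$, where
\begin{equation}\label{eq:N}
\mathcal N_tf=\big(-2\alpha\,\partial_u\av{f'}+\alpha^2b\av{f'}-2\alpha^2\tau\av{f''}\big)\,w
+\alpha^2\av{f''}\,w^2-\alpha^2\av{\bar wf'}\,V''.
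\end{equation}
For $\psi\in\cP(\T)$, let $\phi_s=\mathcal U_{s,t}\psi$ solve $\partial_s\phi+\mathcal L_s\phi=0$ on $[0,t]$ with $\phi_t=\psi$; see Lemma \ref{lem:back}. Define the nonnegative quadratic form
\[
\mathcal Q_t(f)=2\int_\T\Big(\Var(\partial_uf)+\alpha^2\big[\Var(w)\Var(f')-\av{\bar wf'}^2\big]\Big)du .
\]

\begin{theorem}\label{thm:clt}
Let $T>0$ and $\psi_1,\dots,\psi_k\in\cP(\T)$ be real. The process $(\Y^N_t(\psi_i))_{i\le k}$ converges in law in $D([0,T],\R^k)$ to a continuous centred Gaussian process $(\Y_t(\psi_i))_{i\le k}$. For $t_1,\dots,t_k\le T$, the variance of $\sum_i\Y_{t_i}(\psi_i)$ is
\begin{equation}\label{eq:var}
\int_\T\Var(\Phi_0)\,du+\int_0^T\mathcal Q_s(\Phi_s)\,ds,\qquad
\Phi_s=\sum_i\mathbf 1_{\{s\le t_i\}}\,\mathcal U_{s,t_i}\psi_i .
\end{equation}
All joint moments of the variables $\Y^N_{t_i}(\psi_i)$ converge to those of the limit.
\end{theorem}

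\begin{remark}
Thus $\Y$ is the Ornstein--Uhlenbeck process with drift $\Y_t(\mathcal L_t\psi)$ and noise covariance $\mathcal Q_t$. Let $\mathcal V$, $\mathcal E$ and $\mathcal T$ be its components along $r$, $V$ and $w$. The collision part of $\mathcal Q_t$ vanishes on the conserved quantities, and
\[
\partial_t\mathcal V=\partial_u^2\mathcal V+2\alpha\,\partial_u\mathcal T+\partial_u\dot W^v,\qquad
\partial_t\mathcal E=\partial_u^2\mathcal E+2\alpha\,\partial_u(\tau\mathcal T)+\partial_u\dot W^e .
\]
Here $(\dot W^v,\dot W^e)$ is a space-time white noise whose covariance is twice the covariance matrix of $(r,V)$ under $\rho_t(u)$.
\end{remark}

The following a priori estimates are proved together with Theorem \ref{thm:hdl}.

\begin{theorem}\label{thm:apriori}
Let $T,\varepsilon>0$ and $g\in\cP$. There is $C$ such that, with overwhelming probability,
\[
\sup_{t\le T}\max_x|\eta_t(x)|\le C\log N,\qquad
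\sup_{t\le T}\max_j|\X_t(\se_jg)|\le N^{-1/2+\varepsilon}.
\]
\end{theorem}

\section{Hydrodynamic limit}\label{sec:hdl}

\subsection{Proof outline}
Appendix \ref{app:kin} constructs a regular solution. In this section $\rho$ is any regular solution, and $T$ is fixed.

For a function $g$ of $r$, and a function $f$ on $\T_N\times\R$ or $\T\times\R$, set
\[
|g|_{n,l}=\max_{i\le n}\sup_r\frac{|g^{(i)}(r)|}{(1+|r|)^l},\qquad
\|f\|_{n,l}=\sum_j|\hat f_j|_{n,l},\quad\text{where } f=\sum_j\se_j\hat f_j .
\]
On the lattice $j$ runs over $(-N/2,N/2]$. The weight $l$ will only cost powers of $\log N$, and we suppress it. An estimate of a number in terms of $\|f\|_n$ holds for every $l$. An estimate of one norm by another holds for every $l$ on the right, with a suitable $l'$ on the left. The number of derivatives does matter. We write $n_0$ for an absolute integer, which we may increase finitely many times.

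For $\phi$ defined on $[0,T']\times\T_N\times\R$, with $T'\le T$, let
\[
\tn\phi_n=\sup_t\|\phi_t\|_n+\int_0^{T'}\big(\|\Delta^N\phi_t\|_n+\|\partial_t\phi_t\|_n\big)dt .
\]
By the Cauchy--Schwarz inequality in $j$, we have $\|\nabla^Nf\|_n^2\le\|f\|_n\|\Delta^Nf\|_n$. Hence
\begin{equation}\label{eq:grad}
\int_0^{T'}\|\nabla^N\phi_t\|_n^2\,dt\le\tn\phi_n^2 .
\end{equation}
We show in Appendix \ref{app:kin} that for each $k$ there is $n(k)$ such that
\begin{equation}\label{eq:reg}
\|\av g\|_{C^k([0,T]\times\T)}\le C|g|_{n(k)}.
\end{equation}
Since $\av f=\sum_j\se_j\av{\hat f_j}$, the map $f\mapsto\av f$ is bounded for all the norms above, with a loss of at most $n_0$ derivatives. Multiplication by a fixed smooth function of $(t,u,r)$ with polynomially growing derivatives is bounded with no loss.

Fix $0<\varepsilon\le1/100$ and an integer $m$, to be chosen below. Put
\[
M=(\log N)^2,\qquad \lambda=N^{-1/2+\varepsilon},\qquad \omega_\xi(r)=e^{i\xi r}.
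\]
Let $\zeta$ be the first time at which
\begin{equation}\label{eq:zeta}
\max_x|\eta_t(x)|\ge M\qquad\text{or}\qquad
\sup_{j,\xi}\,(1+|\xi|)^{-m}|\X_t(\se_j\omega_\xi)|\ge\lambda .
\end{equation}
All times below are at most $T$. Our aim is to prove that $\zeta>T$ w.o.p.

\begin{lemma}\label{lem:before}
Let $t<\zeta$ and write $\|\cdot\|=\|\cdot\|_{m+2}$. For a kernel $\chi$ on $\T_N$, let $\tilde\chi_j=\sum_z\chi(z)\se_j(z/N)$. Then
\begin{align}
|\X_t(f)|&\lesssim\lambda\|f\|,\label{eq:b1}\\
\frac1N\sum_x\Big|\sum_z\chi(z)\bar f_{x+z}\Big|^2&\lesssim\lambda^2\|f\|^2\,N\sum_z|\chi(z)|^2,\label{eq:b2}\\
\Big|\frac1N\sum_{x,z}\chi(z)\bar f_x\bar g_{x+z}\Big|&\lesssim\lambda^2\|f\|\,\|g\|\sum_j|\tilde\chi_j| .\label{eq:b3}
\end{align}
\end{lemma}

\begin{proof}
It suffices to prove \eqref{eq:b1} for $f=\se_jg(r)$. Multiply $g$ by a smooth cutoff equal to one on $[-M,M]$ and supported in $[-2M,2M]$. This does not change the values $g(\eta_t(x))$. Since $\av{\cosh r}$ is bounded, it changes $\av g$ by at most $Ce^{-M/2}|g|_0$. The Fourier transform of the truncated function is $\lesssim|g|_{m+2}(1+|\xi|)^{-m-2}$. Fourier inversion and \eqref{eq:zeta} give \eqref{eq:b1}.

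The Fourier coefficients of the sequence $(\bar f_x)$ are $\X_t(\se_{-j}f)$, and $\|\se_{-j}f\|=\|f\|$. So the other two bounds follow from Parseval's identity.
\end{proof}

Let $\mathcal L^N_t$ be the lattice version of $\mathcal L_t$, with $\partial_u^2$ replaced by $\Delta^N$ and $\partial_u\av{f'}$ replaced by $\widetilde\nabla^N\av{f'}$. We use the notation
\[
\sd f_x=f(x,\eta(x+1))-f(x,\eta(x)),\qquad Df_x=f_{x+1}-f_{x-1}.
\]
The proof rests on the next three statements. They are proved in Section \ref{sec:max}, Section \ref{sec:mart} and Appendix \ref{app:back}, respectively.

\begin{proposition}\label{prop:max}
With overwhelming probability, $|\eta_t(x)|\le C\log N$ for all $x$ and all $t\le\zeta$.
\end{proposition}

\begin{proposition}\label{prop:mart}
Let $\phi$ be a deterministic function on $[0,T']\times\T_N\times\R$. With overwhelming probability, for all $t\le T'\wedge\zeta$,
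\begin{equation}\label{eq:mart}
\Big|\X_t(\phi_t)-\X_0(\phi_0)-\int_0^t\X_s(\partial_s\phi+\mathcal L^N_s\phi)\,ds-\M_t(\phi)\Big|
\lesssim N^{-0.53}\,\tn\phi_{m+n_0}.
\end{equation}
Here $\M(\phi)$ is the compensated sum of jumps $N^{-2}J_x$, which occur at the exchanges across $\{x,x+1\}$ up to time $\zeta$. The function $J_x$ depends linearly on $\phi_t$. For $t<\zeta$,
\begin{align}
|J_x|&\lesssim\|\phi\|_{n_0}+\|\nabla^N\phi\|_{n_0},\label{eq:J}\\
\frac1N\sum_x|J_x-J_x^0|^2&\lesssim N^{-1/2}\big(\|\phi\|_{m+n_0}+\|\nabla^N\phi\|_{m+n_0}\big)^2,\label{eq:J0}
\end{align}
where, with $p=\phi'$,
\[
J^0_x=-\sd(\nabla^N\phi)_x-\alpha\big(\bar p_x\bar w_{x+1}-\bar p_{x+1}\bar w_x\big).
\]
\end{proposition}

\begin{lemma}\label{lem:back}
For $\psi$ on $\T_N\times\R$ and $T'\le T$, the equation $\partial_s\phi+\mathcal L_s^N\phi=0$ with $\phi_{T'}=\psi$ has a solution such that $\tn\phi_n\le C_n\|\psi\|_{n+n_0}$ for all $n$, uniformly in $N$. For $\psi\in\cP(\T)$, the continuum equation has a unique solution $\mathcal U_{s,t}\psi$ that stays bounded in $\cP(\T)$.
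\end{lemma}

We also use the following inequality \cite{vdG}. If a martingale starts at $0$, has jumps bounded by $c$, and has predictable bracket $\langle\M\rangle$, then
\begin{equation}\label{eq:freedman}
\mathbb P\big(|\M_t|\ge y\text{ and }\langle\M\rangle_t\le\sigma^2\text{ for some }t\big)\le2\exp\Big(-\frac{y^2}{2(\sigma^2+cy)}\Big).
\end{equation}

\subsection{Closing the bootstrap}
Choose $m=100n_0$. Since $|\X_t(\se_j\omega_\xi)|\le2$, frequencies $|\xi|>N^{1/(2m)}$ cannot reach the threshold in \eqref{eq:zeta}. Let $|\xi|\le N^{1/(2m)}$ and $T'\le T$. Let $\phi$ be the solution in Lemma \ref{lem:back} with $\psi=\se_j\omega_\xi$. Then $\tn\phi_n\le C_n(1+|\xi|)^{n+n_0}$.

The term $\X_0(\phi_0)$ is an average of independent centred variables. After truncation at $M$, Hoeffding's inequality gives $|\X_0(\phi_0)|\lesssim N^{-1/2}\|\phi_0\|_0$ w.o.p.

The bracket of $\M(\phi)$ is $N^{-2}\int\sum_x|J_x|^2ds$. By \eqref{eq:J} and \eqref{eq:grad}, it is $\lesssim N^{-1}\tn\phi_{n_0}^2$. The jumps are $\lesssim N^{-1}\tn\phi_{n_0}$. By \eqref{eq:freedman}, $\sup_t|\M_t(\phi)|\lesssim N^{-1/2}\tn\phi_{n_0}$ w.o.p.

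The integral in \eqref{eq:mart} vanishes. So w.o.p., for all $t\le T'\wedge\zeta$,
\begin{equation}\label{eq:closing}
|\X_t(\phi_t)|\lesssim N^{-1/2}(1+|\xi|)^{2n_0}+N^{-0.53}(1+|\xi|)^{m+2n_0}\lesssim N^{-1/2}(1+|\xi|)^m .
\end{equation}
The last step uses $(1+|\xi|)^{2n_0}\le CN^{1/100}$.

Impose \eqref{eq:closing} for all $j$, and for all $\xi$ and $T'$ in grids of mesh at most $N^{-10}$. Impose also the conclusion of Proposition \ref{prop:max}. Suppose that $\zeta\le T$. By right continuity, one of the conditions \eqref{eq:zeta} holds at time $\zeta$. Proposition \ref{prop:max} excludes the first. So the second holds for some $(j,\xi)$.

Take the grid frequency nearest to $\xi$ and the first grid time $T'\ge\zeta$. The backward equation gives $\|\partial_s\phi\|_0\lesssim N^3$. Hence $\X_\zeta(\phi_\zeta)$ differs from $\X_\zeta(\se_j\omega_\xi)$ by at most $N^{-5}$. This contradicts \eqref{eq:closing}, because $\lambda=N^{\varepsilon}N^{-1/2}$. We have proved that
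\begin{equation}\label{eq:done}
\zeta>T\quad\text{w.o.p.}
\end{equation}

Theorems \ref{thm:hdl} and \ref{thm:apriori} follow from \eqref{eq:done}, \eqref{eq:b1} and Proposition \ref{prop:max}, since $\varepsilon$ is arbitrary and Riemann sums have error $O(N^{-1})$. Every regular solution is therefore the limit of the same chain, which proves the uniqueness in Theorem \ref{thm:pde}. \qed

\subsection{Relaxation to equilibrium}
We finish the proof of Theorem \ref{thm:pde}. By Appendix \ref{app:kin}, the function $\av{\cosh r}$ and all derivatives of each $\av g$ are bounded uniformly in time.

Let $g\in\cP$ be real, with primitive $\mathsf g$, and let $H$ be smooth on $[0,T]\times\T$. We apply Lemma \ref{lem:FK} below, whose constant does not depend on $T$, to
\[
\Gamma_x=H(t,x/N)\,(g_{x+1}-g_x)\qquad\text{and}\qquad \Gamma_x=H(t,x/N)\,g_x\,Dw_x .
\]
In both cases \eqref{eq:b1} and \eqref{eq:done} give $\int_0^T\frac1N\sum_x\Gamma_x^2\,dt\le C_g\iint H^2+o(1)$, with $C_g$ independent of $T$.

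In the first case, summation by parts shows that $\int_0^T\sum_x\Gamma_x\,dt\to\iint H\,\partial_u\av g$ in probability. In the second case, $\alpha\sum_x\Gamma_x$ is the Hamiltonian term in Dynkin's formula for $\frac1N\sum_xH(t,x/N)\mathsf g(\eta_t(x))$. The martingale in that formula has bracket $\lesssim N^{-1}$ up to time $\zeta$, and the other terms converge. By \eqref{eq:mom}, $\alpha\int_0^T\sum_x\Gamma_x\,dt\to\iint H\av{\K_t\mathsf g}$.

Since $H$ and $T$ are arbitrary, $\partial_u\av g$ and $\av{\K_t\mathsf g}$ belong to $L^2([0,\infty)\times\T)$. They have bounded derivatives, so they tend to $0$ uniformly as $t\to\infty$.

Every sequence of times tending to infinity thus has a subsequence along which $\rho_t(u)$ converges to a measure $\rho_\infty$ independent of $u$. The convergence is uniform in $u$ when tested against any $g\in\cP$. The limit satisfies
\[
a\int g'\,d\rho_\infty=b\int(w-\tau)g\,d\rho_\infty\qquad\text{for all }g\in\cP,
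\]
with $\tau,a,b$ computed from $\rho_\infty$. By \eqref{eq:ve}, $\rho_\infty$ has the same mean volume $\bar v$ and mean energy $\bar e$ as the initial profile. Since $\bar e>V(\bar v)$, it is not a Dirac mass, and $a>0$. The last identity then says that $\rho_\infty=\nu_{b/a,\tau}$. This Gibbs distribution is determined by $(\bar v,\bar e)$. \qed

\subsection{Proof of Theorem \ref{thm:fail}}
Let $\rho_0(u)$ be a Gibbs distribution for each $u$. Then $a=b/\beta$ and the collision term vanishes at $t=0$. So at that time $\partial_t\tau=\partial_u^2\tau+2\alpha b\,\partial_u\tau$ and $\tau=\hat\tau(v,e)$. Together with \eqref{eq:ve}, this gives
\[
\partial_t\big(\tau-\hat\tau(v,e)\big)\big|_{t=0}
=\operatorname{Hess}\hat\tau\big[\partial_u(v,e),\partial_u(v,e)\big]
+2\alpha\,\partial_u\tau\,\big(b-\partial_v\hat\tau-\tau\partial_e\hat\tau\big).
\]
Let $\Pi$ be the orthogonal projection in $L^2(\nu_{\beta,\tau})$ onto the span of $1,r,V$. A perturbation $(1+\epsilon f)\nu_{\beta,\tau}$ with $\av f=0$ changes $\hat\tau(v,e)$ by $\epsilon\av{f\,\Pi w}+O(\epsilon^2)$. For $f=\beta\bar w$, integration by parts gives $\av{fr}=1$, $\av{fV}=\tau$ and $\av{fw}=b$. Therefore
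\[
b-\partial_v\hat\tau-\tau\partial_e\hat\tau=\beta\av{(w-\Pi w)^2}.
\]
This vanishes only if $V'=c_0+c_1r+c_2V$, that is, only if $V''$ is a multiple of $e^{c_2r}$. Assumption \ref{ass:V} then forces $V$ to be quadratic.

Now take $\beta$ constant and $\tau=\tau_*+\epsilon\sin2\pi u$. The time derivative above is $c\,\epsilon\cos2\pi u+O(\epsilon^2)$ with $c>0$. For small $\epsilon$ it is not constant in $u$. Hence $\partial_u(\tau-\hat\tau(v,e))\not\equiv0$ for all small $t>0$, and the first equations of \eqref{eq:ve} and \eqref{eq:closed} cannot both hold. \qed

\section{Non-equilibrium fluctuations}\label{sec:clt}

We prove Theorem \ref{thm:clt}.

\subsection{Auxiliary martingales}
Apply Proposition \ref{prop:mart} to $\phi_s=\mathcal U_{s,t_i}\psi_i$ for each $i$. These functions are smooth in $u$, so $(\mathcal L^N_s-\mathcal L_s)\phi=O(N^{-2})$. By \eqref{eq:done}, w.o.p.
\begin{equation}\label{eq:rep}
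\sum_i\Y^N_{t_i}(\psi_i)=\Y^N_0(\Phi_0)+\sqrt N\M_T(\Phi)+O(N^{-1/50}).
\end{equation}
The martingale $\sqrt N\M(\Phi)$ has jumps $\lesssim N^{-3/2}$ and bracket $\int_0^{t\wedge\zeta}\frac1N\sum_xJ_x^2\,ds$. By \eqref{eq:J0} we may replace $J_x$ by $J^0_x$.

Up to an error $\lesssim N^{-1}$, the square $(J_x^0)^2$ is a finite sum of products $f_xg_{x+1}$, with $f$ and $g$ bounded in $\cP(\T)$. Write
\begin{equation}\label{eq:split}
f_xg_{x+1}=\bar f_x\bar g_{x+1}+\av f_x\bar g_{x+1}+\bar f_x\av g_{x+1}+\av f_x\av g_{x+1}.
\end{equation}
After averaging in $x$ and integrating in time, the first term vanishes by Lemma \ref{lem:BG} and the next two by \eqref{eq:b1}. So w.o.p., up to a negative power of $N$, the bracket is obtained by treating $\eta(x)$ and $\eta(x+1)$ as independent samples from $\rho_s(u)$.

For independent samples, the two terms of $J_x^0$ are orthogonal, because every cross term contains a lone centred factor. Their second moments are $2\Var(\partial_u\Phi)$ and $2\alpha^2[\Var(w)\Var(\Phi')-\av{\bar w\Phi'}^2]$. Hence the bracket converges to $\int_0^t\mathcal Q_s(\Phi_s)\,ds$.

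\subsection{Finite-dimensional distributions and moments}
The variable $\Y_0^N(\Phi_0)$ is a sum of independent terms with bounded moments. Reveal them one at a time during the auxiliary time interval $[-1,0]$. Then the first two terms on the right of \eqref{eq:rep} form a single martingale. Its jumps vanish and its bracket has a deterministic limit, with final value \eqref{eq:var}. The martingale central limit theorem \cite[Theorem 7.1.4]{EK} gives the convergence of the finite-dimensional distributions.

The bracket of $\sqrt N\M(\Phi)$ is always $\lesssim1$, and it is bounded by a constant w.o.p. By the Burkholder--Rosenthal inequality, both main terms in \eqref{eq:rep} have bounded moments of every order. On the exceptional event, $\Y^N_t(\psi)$ is bounded by a polynomial in $N$ and in the conserved total energy. That event therefore contributes nothing to the moments. We obtain
\begin{equation}\label{eq:moments}
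\sup_N\sup_{t\le T}\mathbb E|\Y^N_t(\psi)|^k<\infty\qquad\text{for all }k,
\end{equation}
uniformly for $\psi$ in bounded subsets of $\cP(\T)$. The convergence of moments follows.

\subsection{Tightness}
Apply Proposition \ref{prop:mart} to the time-independent function $\psi$. Uniformly in $t\le T$, w.o.p.,
\[
\Y^N_t(\psi)=\Y_0^N(\psi)+\int_0^t\Y^N_s(\mathcal L_s\psi)\,ds+\sqrt N\M_t(\psi)+o(1).
\]
By \eqref{eq:moments} the integrand is bounded in $L^2([0,T])$ in probability. So the integrals are tight in $C([0,T])$. The martingale converges to a continuous Gaussian martingale, by the computation above. Thus $\Y^N(\psi)$ is tight and its limit points are continuous. \qed

\section{Proof of the bound on the oscillators}\label{sec:max}

\subsection{A Feynman--Kac estimate}
A function is \emph{odd} under an exchange if that exchange reverses its sign.

\begin{lemma}\label{lem:FK}
Let $\Gamma_x(t,\eta)$, $x\in\T_N$, be real functions bounded by a power of $N$ on $\{\max_y|\eta(y)|\le M\}$. Suppose that every $\Gamma_x$ is odd under the exchange of $x$ and $x+1$, or that every $\Gamma_x$ is odd under the exchange of $x-1$ and $x+1$. Then w.o.p., for all $t\le\zeta$,
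\[
\Big|\int_0^t\sum_x\Gamma_x\,ds\Big|\le C\Big(\int_0^t\frac1N\sum_x\Gamma_x^2\,ds\Big)^{1/2}+\frac1N .
\]
The constant $C$ depends only on $V$ and $\rho_0$. The same holds for functions of $\eta$ and of a tag that is carried along by the exchanges.
\end{lemma}

\begin{proof}
Multiply $\Gamma_x$ by the indicator of $\{\max_y|\eta(y)|\le M\}$, which is invariant under exchanges. Let $\nu$ be the product of copies of $\nu_{\beta_0,0}$. If $\Gamma$ is odd under an exchange $\sigma$, then for real $g\in L^2(\nu)$,
\[
\int\Gamma g^2\,d\nu=\frac12\int\Gamma\,(g-g\circ\sigma)(g+g\circ\sigma)\,d\nu\le\|g-g\circ\sigma\|_{L^2(\nu)}\|\Gamma g\|_{L^2(\nu)}.
\]
The exchange of $x-1$ and $x+1$ is a product of three nearest-neighbour exchanges. So in both cases, for every real $\gamma$,
\[
\int\Big(\gamma\sum_x\Gamma_x-\frac{C\gamma^2}{N^2}\sum_x\Gamma_x^2\Big)g^2\,d\nu\le N^2\int g\,(-Sg)\,d\nu .
\]
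On $L^2(\nu)$, the operator $A$ generates a unitary group and $S$ is bounded and symmetric. Hence the Feynman--Kac evolution with this potential is a contraction, and
\[
\mathbb E_\nu\exp\int_0^t\Big(\gamma\sum_x\Gamma_x-\frac{C\gamma^2}{N^2}\sum_x\Gamma_x^2\Big)ds\le1 .
\]
By Assumption \ref{ass:init}, the initial law is at most $e^{CN}\nu$. So for fixed $t$ and $\gamma>0$, with probability at least $1-2e^{-N}$,
\[
\Big|\int_0^t\sum_x\Gamma_x\,ds\Big|\le\frac{CN}\gamma+\frac{C\gamma}{N^2}\int_0^t\sum_x\Gamma_x^2\,ds .
\]
Take a union bound over $t$ in a polynomially fine grid and over $\gamma=2^i$ with $|i|\le C'\log N$. Then optimize in $\gamma$. With a tag, replace $\nu$ by its product with the uniform law of the tag. The initial density is then multiplied by $N$.
\end{proof}

\subsection{The kernel}
Let $\ell=N^{4/5}$ and $h=\ell/N=N^{-1/5}$. Fix a smooth even probability density $\theta$ supported in $\{1/2<|s|<1\}$. Define an odd kernel $\sk$ on $\T_N$ by
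\[
\sk(0)=0,\qquad \sk(z)=-\int_{z/\ell}^\infty\theta(s)\,ds\quad\text{for }1\le z\le N/2 .
\]
Thus $\sk(\pm1)=\mp\frac12$, and $\sk$ vanishes for $|z|\ge\ell$. Put $\vartheta(z)=\int_{(z-1)/\ell}^{z/\ell}\theta$. Then $\sum_z\vartheta(z)=1$, the kernel $\vartheta$ vanishes near $0$, and $\vartheta(z)=\sk(z)-\sk(z-1)$ for $z\ne0,1$. For a sequence $(g_x)$, set
\[
[g]_x=\sum_z\vartheta(z)g_{x+z},\qquad I[g]_x=\frac1N\sum_z\sk(z)g_{x+z}.
\]
Summation by parts gives $|\tilde\vartheta_j|\le C_n(1+h|j|)^{-n}$ for $|j|\le N/2$. Hence
\begin{equation}\label{eq:kernel}
\sum_j|\tilde\vartheta_j|\le Ch^{-1},\qquad \sum_j|j|\,|\tilde\vartheta_j|\le Ch^{-2}.
\end{equation}
The same bounds hold for $\vartheta\mathbf 1_{z>0}$ and $\vartheta\mathbf 1_{z<0}$. By \eqref{eq:b2}, for $t<\zeta$,
\begin{equation}\label{eq:I}
\frac1N\sum_x|I[\bar g]_x|^2\lesssim h\lambda^2\|g\|_{m+2}^2,\qquad
\frac1N\sum_x|[\bar g]_x|^2\lesssim h^{-1}\lambda^2\|g\|_{m+2}^2 .
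\end{equation}

\subsection{Proof of Proposition \ref{prop:max}}
Tag one oscillator. Let $X$ be its position and $R=\eta(X)$ its value. The path of $R$ is continuous and $L_NR=\alpha NDw_X$. We cancel this large drift with $I[w]_X$.

An exchange across $\{y,y+1\}$ changes $NI[w]_X$ by
\begin{equation}\label{eq:tagjump}
\begin{cases}
w_{X+1}-[w]_X,&y=X,\\
[w]_{X-1}-w_{X-1},&y=X-1,\\
-\vartheta(y+1-X)(w_{y+1}-w_y),&\text{otherwise.}
\end{cases}
\end{equation}
The sum over $y$ is $Dw_X-2([w]_X-[w]_{X-1})$. Therefore
\begin{align*}
L_N\big(R-\alpha I[w]_X\big)
&=2\alpha N\big([w]_X-[w]_{X-1}\big)-\alpha^2\sum_z\sk(z)V''_{X+z}Dw_{X+z}\\
&=-\frac{\alpha^2}2\big(V''_{X+1}+V''_{X-1}\big)V'(R)+B_1+B_2+B_3,
\end{align*}
where
\begin{gather*}
B_1=2\alpha N\big([w]_X-[w]_{X-1}\big),\qquad
B_2=-\alpha^2\sum_{|z|\ge2}\sk(z)V''_{X+z}Dw_{X+z},\\
B_3=\frac{\alpha^2}2\big(V''_{X+1}w_{X+2}+V''_{X-1}w_{X-2}\big).
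\end{gather*}
We bound these terms up to time $\zeta$.

By \eqref{eq:b1} and \eqref{eq:kernel}, the centred part of $B_1$ is $\lesssim h^{-2}\lambda=o(1)$. The rest is bounded because $\tau$ is smooth. So $|B_1|\le C$.

The term of $B_2$ at $y=X+z$ is odd under the exchange of $y-1$ and $y+1$, which does not move the tag. There are at most $2\ell$ nonzero terms. By Lemma \ref{lem:FK}, $|\int_0^tB_2\,ds|\lesssim\sqrt h$ w.o.p.

Next let $g\in\{w^2,(V'')^2\}$ and $z_0\in\{1,2\}$. We can write
\[
g_{X+z_0}-2\sum_{z>0}\vartheta(z)g_{X+z}=\sum_{z_0\le z\le\ell}c(z)\,(g_{X+z}-g_{X+z+1}),\qquad 0\le c\le1 .
\]
By Lemma \ref{lem:FK}, the time integral of the right side is $\lesssim\sqrt h$. The average on the left is at most $C+o(1)$, by \eqref{eq:b1} and \eqref{eq:kernel}. The same argument applies to the left of the tag. So w.o.p.
\begin{equation}\label{eq:env}
\int_0^{\zeta\wedge T}\sum_{z=\pm1,\pm2}\big(w_{X+z}^2+(V''_{X+z})^2\big)ds\le C .
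\end{equation}
In particular $\int|B_3|\,ds\le C$.

By \eqref{eq:tagjump} and \eqref{eq:env}, the Dynkin martingale of $I[w]_X$ has bracket at most $C$ w.o.p. Its jumps are $\lesssim N^{-1}$. By \eqref{eq:freedman}, it is bounded by $\log N$ w.o.p. Also $|I[w]_X|\lesssim h$. Finally, $|R_0|\le\log N$ w.o.p., because $V(r)\ge cr^2$.

Collecting these bounds, we have w.o.p.
\[
R_t=\Xi_t-\int_0^tc_sV'(R_s)\,ds,\qquad c_s\ge0,\qquad |\Xi_t|\le C\log N,\qquad t\le\zeta .
\]
Suppose that $R_t>0$. Let $s$ be the last zero of $R$ before $t$, or $s=0$ if there is none. Since $V'\ge0$ on $\R_+$, we get $R_t\le R_s+\Xi_t-\Xi_s\le C\log N$. Negative values are handled in the same way. A union bound over the $N$ tags ends the proof. \qed

\section{Proof of the martingale decomposition}\label{sec:mart}

A random function of time $E_s$ is \emph{negligible} if, w.o.p., $|\int_0^tE_s\,ds|\lesssim N^{-0.53}$ for all $t\le T'\wedge\zeta$. We write $\approx$ for equality up to negligible terms. In this section $\|\cdot\|$ stands for $\|\cdot\|_{m+i}$, with $i$ bounded by an absolute constant. Note that
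\begin{equation}\label{eq:sizes}
\sqrt h\,\lambda\le N^{-0.59},\qquad h^{-2}\lambda^2\le N^{-0.58}.
\end{equation}
We often use the identity
\begin{equation}\label{eq:d}
f_{x+1}-f_x=\sd f_x+N^{-1}\nabla^Nf(x,\eta(x+1)),
\end{equation}
in which $\sd f_x$ is odd under the exchange of $x$ and $x+1$.

\subsection{A Boltzmann--Gibbs principle}
\begin{lemma}\label{lem:BG}
Let $f,\chi,g$ be deterministic functions of $(t,x,r)$, with norms bounded by a power of $N$, such that
\[
\int_0^{T'}\|f\|^2\|\chi\|^2\|g\|^2\,dt+\int_0^{T'}\|\chi\|\big(\|\nabla^Nf\|\,\|g\|+\|f\|\,\|\nabla^Ng\|\big)dt\le C .
\]
Then $\frac1N\sum_x\bar f_x\chi_{x+1}\bar g_{x+2}\approx0$. If the hypothesis holds with $\chi=1$, then also $\frac1N\sum_x\bar f_x\bar g_{x+1}\approx0$.
\end{lemma}

\begin{proof}
We prove the first claim; the second is proved in the same way. Let $\ell_1=\lfloor N^{0.45}\rfloor$, $\ell_2=\lfloor N^{0.65}\rfloor$ and $h_i=\ell_i/N$. Set
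\[
G_x=\frac1{\ell_1}\sum_{z=0}^{\ell_1-1}\bar g_{x+2+z},\qquad F_x=\frac1{\ell_2}\sum_{z=0}^{\ell_2-1}\bar f_{x-z}.
\]
By \eqref{eq:b2}, their root mean squares in $x$ are $\lesssim h_1^{-1/2}\lambda\|g\|$ and $\lesssim h_2^{-1/2}\lambda\|f\|$.

By telescoping, there are weights $0\le c(z)\le1$ such that
\[
\frac1N\sum_x\bar f_x\chi_{x+1}(G_x-\bar g_{x+2})=\sum_y\Theta_y(\bar g_{y+1}-\bar g_y),\qquad
\Theta_y=\frac1N\sum_{z=0}^{\ell_1-2}c(z)\bar f_{y-2-z}\,\chi_{y-1-z}.
\]
The coefficient $\Theta_y$ does not depend on $\eta(y)$ or $\eta(y+1)$, and $|\Theta_y|\lesssim h_1\|f\|\|\chi\|$. Use \eqref{eq:d} for $\bar g$. Apply Lemma \ref{lem:FK} to the odd part and bound the gradient part directly. The time integral is $\lesssim h_1$.

In the same way,
\[
\frac1N\sum_x(\bar f_x-F_x)\chi_{x+1}G_x=\sum_y\Theta'_y(\bar f_{y+1}-\bar f_y),\qquad
\Theta'_y=\frac1N\sum_{z=0}^{\ell_2-2}c'(z)\,\chi_{y+2+z}G_{y+1+z},
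\]
with $0\le c'\le1$. Again $\Theta'_y$ does not depend on $\eta(y)$ or $\eta(y+1)$. Its root mean square is $\lesssim h_2h_1^{-1/2}\lambda\|\chi\|\|g\|$. So the time integral is $\lesssim h_2h_1^{-1/2}\lambda$.

Finally, the Cauchy--Schwarz inequality bounds the time integral of $\frac1N\sum_xF_x\chi_{x+1}G_x$ by $(h_1h_2)^{-1/2}\lambda^2$, up to logarithms. The three errors are of order at most $N^{-0.55}$, $N^{-0.565}$ and $N^{-0.53}$.
\end{proof}

\subsection{The corrector}
By linearity we may assume that $\phi$ is real and $\tn\phi_{m+n_0}=1$. We write $p=\phi'$. For $n_0$ large enough, $p$, $p'$ and their centred versions are bounded in the norm $\tn\cdot$ at the orders used below. By \eqref{eq:grad}, Lemma \ref{lem:BG} applies whenever one factor is such a function or its discrete gradient, and the other factors are smooth.

Differentiating $\X_t(\phi)$ and using \eqref{eq:mom} and \eqref{eq:reg}, we find
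\[
(\partial_t+L_N)\X(\phi)\approx\X(\partial_t\phi+\Delta^N\phi)-\frac1N\sum_x\av{\K_t\phi}_x+\alpha\sum_xp_xDw_x .
\]
In the last sum write $w=\bar w+\tau$ and $p=\bar p+\av p$, and sum by parts. This gives
\begin{equation}\label{eq:drift}
(\partial_t+L_N)\X(\phi)\approx
\X\big(\partial_t\phi+\Delta^N\phi+2\alpha(\partial_u\tau)p-2\alpha w\widetilde\nabla^N\av p\big)
+\alpha\mathcal B-\alpha^2\mathcal C,
\end{equation}
where
\[
\mathcal B=\sum_x\big(\bar p_x\bar w_{x+1}-\bar p_{x+1}\bar w_x\big),\qquad
\mathcal C=\frac1N\sum_x\big(a\av{p'}-b\av{\bar wp}\big)_x .
\]
The sum $\mathcal B$ has no factor $1/N$. We remove it with the corrector
\[
\G=\frac1{N^2}\sum_{x,y}\sk(y-x)\bar p_x\bar w_y=\frac1N\sum_x\bar p_xI[\bar w]_x=-\frac1N\sum_x\bar w_xI[\bar p]_x .
\]
By \eqref{eq:I} and \eqref{eq:sizes}, $|\G|\lesssim N^{-0.59}$ before $\zeta$, and $\partial_t\G\approx0$.

\begin{lemma}\label{lem:SG}
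We have $N^2S\G\approx\mathcal B$.
\end{lemma}

\begin{proof}
Write $f=\bar p$, $g=\bar w$, $F=\nabla^Nf$ and $G=\nabla^Ng$. Let $I^\circ_x[g]$ be the sum $I[g]_{x+1}$ with the sites $x$ and $x+1$ omitted. If these sites are omitted from $I[g]_x$ instead, the result is $I_x^\circ[g]+N^{-1}[g]_x$.

The exchange across $\{x,x+1\}$ changes $f_x$ by $\sd f_x$ and $f_{x+1}$ by $-\sd f_x-N^{-1}\sd F_x$, and similarly for $g$. Hence
\begin{equation}\label{eq:jumpG}
N^2\big(\G(\eta^{x,x+1})-\G(\eta)\big)=P_x+\sd f_x\,[g]_x-\sd g_x\,[f]_x-\Gamma_x .
\end{equation}
Here $\Gamma_x=\sd F_x\,I^\circ_x[g]-\sd G_x\,I_x^\circ[f]$, and $P_x$ is the change in the two terms with both sites in $\{x,x+1\}$. Since $\sk(\pm1)=\mp\frac12$,
\begin{align*}
P_x&=\tfrac12\big(f_xg_{x+1}-f_{x+1}g_x\big)+\tfrac12f(x+1,\eta(x))\,g(x,\eta(x+1))-\tfrac12f(x,\eta(x+1))\,g(x+1,\eta(x))\\
&=f_xg_{x+1}-f_{x+1}g_x+\frac1{2N}\big(F_xg_{x+1}+F_{x+1}g_x-f_xG_{x+1}-f_{x+1}G_x\big)+E_x,
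\end{align*}
with $|E_x|\lesssim N^{-2}(\|f\|+\|\nabla^Nf\|+\|\Delta^Nf\|)$. So $\sum_xE_x\approx0$.

The function $\Gamma_x$ is odd under the exchange. By \eqref{eq:I}, its root mean square is $\lesssim\sqrt h\,\lambda(\|f\|+\|\nabla^Nf\|)$. Lemma \ref{lem:FK} gives $\sum_x\Gamma_x\approx0$.

Now sum \eqref{eq:jumpG} over $x$, and apply \eqref{eq:d} to $\sd f_x$ and $\sd g_x$. We obtain $N^2S\G\approx\mathcal B+\Sigma(f,g)-\Sigma(g,f)$, where
\[
\Sigma(f,g)=\sum_xf_x\big([g]_{x-1}-[g]_x\big)+\frac1N\sum_x(\nabla^Nf)_x\Big(\frac{g_{x+1}+g_{x-1}}2-[g]_{x-1}\Big).
\]
The first sum is $\lesssim h^{-2}\lambda^2$, by \eqref{eq:b3} and \eqref{eq:kernel}. In the second sum write $F=\bar F+\av F$. The part with $\bar F$ is negligible, by Lemma \ref{lem:BG} and \eqref{eq:b3}. The part with $\av F$ equals $\X(cg)$, where
\[
c(y)=\tfrac12\av F_{y-1}+\tfrac12\av F_{y+1}-\sum_z\vartheta(z)\av F_{y+1-z}.
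\]
This is a difference of two averages of $\av F$ over distances $O(\ell)$. Hence $\|c\|\le Ch\|\nabla^N\av F\|$, and \eqref{eq:b1} gives $|\X(cg)|\lesssim h\lambda(\|\nabla^Nf\|+\|\Delta^Nf\|+\|f\|)$. This is negligible. The term $\Sigma(g,f)$ is treated in the same way.
\end{proof}

The collision operator arises from the Hamiltonian dynamics acting on the corrector.

\begin{lemma}\label{lem:AG}
We have
\[
NA\G\approx-\mathcal C-\X\big(ap'+\av{p'}\bar w^2-b\,\bar w\bar p-\av{\bar wp}V''\big).
\]
\end{lemma}

\begin{proof}
Using the two forms of $\G$,
\[
NA\G=\sum_xp'_x\,Dw_x\,I[\bar w]_x-\sum_xV''_x\,Dw_x\,I[\bar p]_x .
\]
For any $g$ we have $I[g]_x=I^*_x[g]-\frac1{2N}Dg_x$, where $I^*_x[g]$ does not depend on $\eta(x\pm1)$. The factor $Dw_x$ is odd under the exchange of $x-1$ and $x+1$. By Lemma \ref{lem:FK} and \eqref{eq:I}, the terms containing $I^*$ are negligible. Since $Dw_x=D\bar w_x+O(N^{-1})$,
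\[
NA\G\approx-\frac1{2N}\sum_x\Big(p'_x(D\bar w_x)^2-V''_x\,D\bar w_x\,D\bar p_x\Big).
\]
Expand the products. The terms with a centred factor at each of $x-1$ and $x+1$ are negligible by Lemma \ref{lem:BG}. What remains is
\[
-\frac1{2N}\sum_x\sum_\pm\Big(p'_x(\bar w^2)_{x\pm1}-V''_x(\bar w\bar p)_{x\pm1}\Big).
\]
For each of the pairs $(f,g)=(p',\bar w^2)$ and $(V'',\bar w\bar p)$, the identity \eqref{eq:split} and Lemma \ref{lem:BG} give
\[
\frac1N\sum_xf_xg_{x\pm1}\approx\frac1N\sum_x\av f_x\av g_x+\X\big(\av gf+\av fg\big).
\]
Here the shift by one site costs $\lesssim N^{-1}(\|p'\|+\|p\|+\|\nabla^Np'\|+\|\nabla^Np\|)$. To conclude, use $\av{\bar w^2}=a$, $\av{V''}=b$ and $\av{\bar w\bar p}=\av{\bar wp}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:mart}}
Apply Dynkin's formula to $\X(\phi)-\alpha\G$, stopped at $\zeta$, and call $\M(\phi)$ its martingale. Combine \eqref{eq:drift} with Lemmas \ref{lem:SG} and \ref{lem:AG}. The terms $\mathcal B$ and $\mathcal C$ cancel. Since $\X$ vanishes on functions independent of $r$, comparison with \eqref{eq:K} and \eqref{eq:N} gives
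\[
(\partial_t+L_N)\big(\X(\phi)-\alpha\G\big)\approx\X(\partial_t\phi+\mathcal L^N_t\phi).
\]
The boundary terms $\G$ are $\lesssim N^{-0.59}$. This includes time $\zeta$, because the jumps of $\G$ are $\lesssim N^{-1}$. This proves \eqref{eq:mart}.

The exchange across $\{x,x+1\}$ changes $\X(\phi)$ by $-N^{-2}\sd(\nabla^N\phi)_x$. Hence $J_x$ equals $-\sd(\nabla^N\phi)_x$ minus $\alpha$ times the expression \eqref{eq:jumpG}. The bound \eqref{eq:J} follows from $|\eta(x)|\le M$ alone. The bound \eqref{eq:J0} follows from \eqref{eq:I} and the formula for $P_x$. \qed

\appendix

\section{The kinetic equation}\label{app:kin}

We construct a global regular solution with bounds that are uniform in time. We write $G_t=e^{t\partial_u^2}$.

\subsection*{Frozen coefficients}
Let $\mathbf c=(\tau,a,b)$ be continuous functions of $(t,u)$, with $\partial_u\tau$ continuous and $a,b\ge0$. Let $|\mathbf c|$ be the supremum of $|\tau|+|\partial_u\tau|+a+b$. Define $\K_t$ by \eqref{eq:K}, with $\bar w=w-\tau$. Given a path $U$, consider
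\begin{equation}\label{eq:sde}
dR_s=\big(2\alpha\,\partial_u\tau-\alpha^2b\,(V'(R_s)-\tau)\big)ds+\alpha\sqrt{2a}\,dB_s ,
\end{equation}
with coefficients evaluated at $(s,U_s)$. Let $P^U_{s,t}$ be its transition operator.

The noise is additive and the drift is nonincreasing in $R$. So the flow started from $r$ satisfies $0\le\partial_rR\le1$ and $\mathbb E\sup_s|R_s|^k\le C(1+|r|)^k$. Each higher derivative in $r$ solves a linear equation with a nonpositive coefficient. Its source is a polynomial in the lower derivatives and in derivatives of $V$ at $R$. Therefore, on bounded time intervals and uniformly in $U$,
\begin{equation}\label{eq:flow}
|P^U_{s,t}g|_n\le C_n|g|_n .
\end{equation}

Let $\rho_t^{\mathbf c}(u)$ be the law of $R_t$ when $U_s=u+\sqrt2B'_{t-s}$, with $B'$ an independent Brownian motion, and $R_0$ has law $\rho_0(U_0)$. It\^o's formula and the Markov property of $B'$ give
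\begin{equation}\label{eq:mild}
\av g_t=G_t\av g_0+\int_0^tG_{t-s}\av{\K_sg}_s\,ds .
\end{equation}
Since $\K_t\cosh r\le C(|\mathbf c|)\cosh r$, the function $\av{\cosh r}$ grows at most exponentially.

\subsection*{Local existence}
Map $\mathbf c$ to the coefficients \eqref{eq:coef} of $\rho^{\mathbf c}$. On a short time interval $\av{\cosh r}$ at most doubles. By \eqref{eq:mild} with $g=w$, the new $\partial_u\tau$ is bounded by its initial supremum plus $C(|\mathbf c|)\sqrt t$. So a large ball is preserved for a short time.

Compare two triples along the same path $U$. Duhamel's formula and \eqref{eq:flow} show that the corresponding functions $\av g_t$ differ by at most $C_g\,t\,|\mathbf c-\tilde{\mathbf c}|$. By \eqref{eq:mild}, the new functions $\partial_u\tau$ differ by at most $C\sqrt t\,|\mathbf c-\tilde{\mathbf c}|$. The map is thus a contraction for small times. Its fixed point can be continued as long as $|\mathbf c|$ stays bounded.

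\subsection*{A priori bounds}
All suprema here are over a compact interval of existence, and the constants do not depend on that interval.

The energy satisfies \eqref{eq:ve} in mild form, and $\int_\T e\,du$ is constant. By Assumption \ref{ass:V} and Jensen's inequality, $\tau^2\le C(1+e)^{2-2/q}$. Choose $k>1$ with $1/k>1-2/q$, and let $E=1+\sup e$. Then $\|\tau^2\|_{L^k}\le CE^{2-2/q-1/k}$. The norm of $\partial_uG_s$ from $L^k$ to $L^\infty$ is at most $Cs^{-1/2-1/(2k)}$, which is integrable at $0$. Duhamel's formula on $[(t-1)_+,t]$ gives $E\le C+CE^{2-2/q-1/k}$. The exponent is less than one, so $E\le C$. Consequently $\tau$, $b$ and $\av{V'''}$ are bounded. Moreover $b\ge c>0$.

Let $\Lambda=\sup\av{(1+|r|)^{2q-2}}$. Then $a\le C\Lambda$ and
\[
\av{\K_tw}=2\alpha b\,\partial_u\tau-\alpha^2b\av{\bar wV''}+\alpha^2a\av{V'''}=O(|\partial_u\tau|+\Lambda).
\]
Use Duhamel's formula for $\partial_u\tau$ on an interval short enough to absorb the first term. This gives $|\partial_u\tau|\le C\Lambda$.

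Since $rV'(r)\ge c|r|^q$, for every integer $k\ge q$,
\[
\K_tr^{2k}\le C\Lambda\big(|r|^{2k-1}+r^{2k-2}\big)-c|r|^{2k+q-2}\le-c'r^{2k}+C\Lambda^{(2k+q-2)/(q-1)} .
\]
The maximum principle gives $\av{r^{2k}}\le C\Lambda^{(2k+q-2)/(q-1)}$. Interpolating between this moment and the bounded moment of order $q$, we get
\[
\Lambda\le C\Lambda^{\sigma_k},\qquad \sigma_k=\frac{(q-2)(2k+q-2)}{(2k-q)(q-1)} .
\]
As $k\to\infty$, $\sigma_k\to(q-2)/(q-1)<1$. Hence $\Lambda\le C$ and $|\mathbf c|\le C$, and the solution is global. It follows that $\K_t\cosh r\le-\cosh r+C$. So $\av{\cosh r}$ is bounded uniformly in time.

\subsection*{Regularity}
We have
\[
\av{\K_tg}=(2\alpha\,\partial_u\tau+\alpha^2b\tau)\av{g'}-\alpha^2b\av{wg'}+\alpha^2a\av{g''}.
\]
This is bounded, so \eqref{eq:mild} bounds every $\av g$ in the H\"older space $C^{3/2}(\T)$. If all the functions $\av g$ are bounded in $C^{s+1}(\T)$, then $\av{\K_tg}$ is bounded in $C^s(\T)$, and \eqref{eq:mild} bounds $\av g$ in $C^{s+3/2}(\T)$. Each step uses two more derivatives of $g$. Time derivatives are read from the equation.

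This proves smoothness and \eqref{eq:reg}. The argument applies to any regular solution. For the solution just constructed, Duhamel's formula on $[(t-1)_+,t]$ makes the bounds uniform in time.

\section{The backward equation}\label{app:back}

We prove Lemma \ref{lem:back}, treating $\T_N$ and $\T$ together. Let $\Delta$ denote $\Delta^N$ or $\partial_u^2$, and let $G_s=e^{s\Delta}$. On the $j$th Fourier mode, $-\Delta$ acts as a multiplier comparable to $j^2$. Set $\|f\|_n^{(k)}=\sum_j(1+|j|)^k|\hat f_j|_n$.

We first omit $\mathcal N$. Let $U$ have generator $\Delta$, and let $R$ solve \eqref{eq:sde}. Put
\[
\phi_s(u,r)=P_{s,t}\psi(u,r)=\mathbb E[\psi(U_t,R_t)\mid U_s=u,\ R_s=r].
\]
The backward equation for $P^U$ and the Markov property of $U$ give
\begin{equation}\label{eq:duh}
\phi_s=G_{t-s}\psi+\int_s^tG_{s'-s}\K_{s'}\phi_{s'}\,ds' .
\end{equation}
By \eqref{eq:flow}, every Fourier coefficient of $\K\phi$ has $|\cdot|_n$-norm at most $C\|\psi\|_{n+2}$. Since $\sum_j(1+j^2)^{-1}<\infty$, equation \eqref{eq:duh} gives $\|\phi_s\|_n\le C\|\psi\|_{n+2}$. Hence $\|\K_s\phi_s\|_n\le C\|\psi\|_{n+4}$. Inserting this in \eqref{eq:duh}, and then repeating the argument, we obtain for every $k\ge0$
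\begin{equation}\label{eq:P}
\tn{P_{\cdot,t}\psi}_n\le C\|\psi\|_{n+4},\qquad
\|\phi_s\|^{(k)}_n+(t-s)^{1/2}\|\phi_s\|_n^{(k+1)}\le C\|\psi\|^{(k)}_{n+2k+4}.
\end{equation}

Now write $\mathcal N_sf=c_s(f)\cdot\mathbf g$, where $\mathbf g=(w,w^2,V'')$ and $c_s(f)$ is the vector of coefficients in \eqref{eq:N}. These coefficients do not depend on $r$. By \eqref{eq:reg}, $\|c_s(f)\|^{(k)}\le C\|f\|^{(k+1)}_{n}$ for some $n$ depending only on $k$. The full equation is equivalent to
\begin{equation}\label{eq:full}
\phi_s=P_{s,t}\psi+\int_s^tP_{s,s'}(\gamma_{s'}\cdot\mathbf g)\,ds',
\end{equation}
where $\gamma_s=c_s(\phi_s)$ solves the Volterra equation
\[
\gamma_s=c_s(P_{s,t}\psi)+\int_s^tc_s\big(P_{s,s'}(\gamma_{s'}\cdot\mathbf g)\big)ds' .
\]
The vector $\mathbf g$ is fixed. So by \eqref{eq:P}, the kernel of this equation has norm at most $C(s'-s)^{-1/2}$ for each $\|\cdot\|^{(k)}$. The Neumann series converges, and the solution is unique.

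For $k=0$, the source is at most $C(t-s)^{-1/2}\|\psi\|_{n_0}$. Hence $\int_0^t\|\gamma_s\|\,ds\le C\|\psi\|_{n_0}$. Together with \eqref{eq:P} and \eqref{eq:full}, this gives $\tn\phi_n\le C_n\|\psi\|_{n+n_0}$. If $\psi\in\cP(\T)$, the source is bounded in every $\|\cdot\|^{(k)}$, and so is $\gamma$. Then $\phi$ stays bounded in $\cP(\T)$. \qed

\begin{thebibliography}{99}

\bibitem{ABGS} R. Ahmed, C. Bernardin, P. Gon\c calves and M. Simon. A microscopic derivation of coupled SPDE's with a KPZ flavor. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 58 (2022).

\bibitem{BG} C. Bernardin and P. Gon\c calves. Anomalous fluctuations for a perturbed Hamiltonian system with exponential interactions. \emph{Comm. Math. Phys.} 325 (2014).

\bibitem{BGJ} C. Bernardin, P. Gon\c calves and M. Jara. $3/4$-fractional superdiffusion in a system of harmonic oscillators perturbed by a conservative noise. \emph{Arch. Ration. Mech. Anal.} 220 (2016).

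\bibitem{BGJ2} C. Bernardin, P. Gon\c calves and M. Jara. Weakly harmonic oscillators perturbed by a conservative noise. \emph{Ann. Appl. Probab.} 28 (2018).

\bibitem{BS} C. Bernardin and G. Stoltz. Anomalous diffusion for a class of systems with two conserved quantities. \emph{Nonlinearity} 25 (2012).

\bibitem{EO} N. Braxmeier-Even and S. Olla. Hydrodynamic limit for a Hamiltonian system with boundary conditions and conservative noise. \emph{Arch. Ration. Mech. Anal.} 213 (2014).

\bibitem{CY} C.-C. Chang and H.-T. Yau. Fluctuations of one dimensional Ginzburg--Landau models in nonequilibrium. \emph{Comm. Math. Phys.} 145 (1992).

\bibitem{DFL} A. De Masi, P. A. Ferrari and J. L. Lebowitz. Reaction-diffusion equations for interacting particle systems. \emph{J. Stat. Phys.} 44 (1986).

\bibitem{D} J. P. Dougherty. Model Fokker--Planck equation for a plasma and its solution. \emph{Phys. Fluids} 7 (1964).

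\bibitem{EK} S. N. Ethier and T. G. Kurtz. \emph{Markov Processes: Characterization and Convergence}. Wiley, 1986.

\bibitem{Ga} J. G\"artner. Convergence towards Burgers' equation and propagation of chaos for weakly asymmetric exclusion processes. \emph{Stochastic Process. Appl.} 27 (1988).

\bibitem{GLM} P. Germain, J. La and A. Menegaki. A review on the kinetic theory of oscillator chains. arXiv:2606.01358.

\bibitem{GH} P. Gon\c calves and K. Hayashi. Derivation of anomalous behavior from interacting oscillators in the high-temperature regime. \emph{Comm. Math. Phys.} 403 (2023).

\bibitem{GHM} P. Gon\c calves, K. Hayashi and J. P. Mangi. Stochastic oscillators out of equilibrium: scaling limits and correlation estimates. arXiv preprint, May 2025.

\bibitem{GJ} P. Gon\c calves and M. Jara. Nonlinear fluctuations of weakly asymmetric interacting particle systems. \emph{Arch. Ration. Mech. Anal.} 212 (2014).

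\bibitem{GJS} P. Gon\c calves, M. Jara and M. Simon. Second order Boltzmann--Gibbs principle for polynomial functions and applications. \emph{J. Stat. Phys.} 166 (2017).

\bibitem{JKO} M. Jara, T. Komorowski and S. Olla. Superdiffusion of energy in a chain of harmonic oscillators with noise. \emph{Comm. Math. Phys.} 339 (2015).

\bibitem{JM} M. Jara and O. Menezes. Non-equilibrium fluctuations of interacting particle systems. arXiv:1810.09526.

\bibitem{KP} H. Kesten and G. C. Papanicolaou. A limit theorem for stochastic acceleration. \emph{Comm. Math. Phys.} 78 (1980).

\bibitem{KOV} C. Kipnis, S. Olla and S. R. S. Varadhan. Hydrodynamics and large deviation for simple exclusion processes. \emph{Comm. Pure Appl. Math.} 42 (1989).

\bibitem{KOS} T. Komorowski, S. Olla and M. Simon. The hydrodynamic limit for the energy transport in a stochastically perturbed harmonic chain of oscillators. arXiv:2609.11229.

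\bibitem{LO} C. Liverani and S. Olla. Toward the Fourier law for a weakly interacting anharmonic crystal. \emph{J. Amer. Math. Soc.} 25 (2012).

\bibitem{OVY} S. Olla, S. R. S. Varadhan and H.-T. Yau. Hydrodynamical limit for a Hamiltonian system with weak noise. \emph{Comm. Math. Phys.} 155 (1993).

\bibitem{OX} S. Olla and L. Xu. Equilibrium fluctuation for an anharmonic chain with boundary conditions in the Euler scaling limit. arXiv:1808.00306.

\bibitem{PSV} G. C. Papanicolaou, D. Stroock and S. R. S. Varadhan. Martingale approach to some limit theorems. In \emph{Papers from the Duke Turbulence Conference}, Duke Univ. Math. Ser. III, 1977.

\bibitem{vdG} S. van de Geer. Exponential inequalities for martingales, with application to maximum likelihood estimation for counting processes. \emph{Ann. Statist.} 23 (1995).

\bibitem{X} L. Xu. Hyperbolic scaling limit of non-equilibrium fluctuations for a weakly anharmonic chain. arXiv:1911.00438.

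\end{thebibliography}

\end{document}
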